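\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\theoremstyle{definition}
\newtheorem*{ques}{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{out}{Outline}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\smsh}{\wedge}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\stableto}{\rightsquigarrow}
\newcommand{\hY}{\widehat Y}

\begin{document}
\title[Poincar\'e duality and orthogonal multiplication]
{Poincar\'e duality, periodicity and orthogonal multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the spine of a Poincar\'e space whose top cell falls off after
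$\ell\ge 2$ suspensions. Klein and Richter proved that $\Sigma^jK$ is again such a
spine, for an explicit power of two $j$ depending on $\ell$. We give an elementary
proof. The new top cell is attached by a formula involving the Hurwitz--Radon
matrices, and its cup products are computed by one homotopy of the diagonal.

The same construction shows that a quadratically self dual complex becomes a spine
after suitably many suspensions.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the periodicity theorem of Klein and Richter
\cite{KR2}. Throughout, $K$ is a connected based finite complex. It is called the
{\it spine} of a Poincar\'e space $X^d$ if $\dim K<d$ and
$X\simeq K\cup_\beta D^d$. The top cell {\it falls off after $\ell$ suspensions}
if $\Sigma^\ell\beta$ is null homotopic, and $X$ is {\it stably parallelizable}
if this happens for some $\ell$. The papers \cite{KR1,KR2} study the following
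variant of a problem of Hodgson.

\begin{ques}
For which $K$ and $j$ is $\Sigma^jK$ a spine?
\end{ques}

Let $\phi(m)$ count the integers in $\{1,\dots,m\}$ whose residue modulo $8$ is
$0$, $1$, $2$ or $4$. The main theorem of \cite{KR2} is the case
$j=2^{\phi(\ell-1)}$ of the next statement.

\begin{bigthm}[Klein--Richter]\label{A}
Let $\ell\ge2$, and let $j$ be a positive multiple of $2^{\phi(\ell-1)}$. If $K$
is the spine of a Poincar\'e space $X^d$ whose top cell falls off after $\ell$
suspensions, then $\Sigma^jK$ is the spine of a Poincar\'e space $Y^{d+2j}$ with
the same property.
\end{bigthm}

Here is the construction. The hypothesis provides a retraction
$F\colon\Sigma^\ell X\to\Sigma^\ell K$ and a degree one map
$\rho\colon S^{d+j}\to\Sigma^jX$. To suspend $F$ to a map $\Sigma^jX\to\Sigma^jK$
one must say along which $\ell$-frame in $\RR^j$ it is to act. The Hurwitz--Radon
matrices supply a frame for each $u\in S^{j-1}$, hence a family of suspensions
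$F_u$. Then
$$
Y=\Sigma^jK\cup\,(D^j_+\smsh S^{d+j}),
$$
where $(u,p)$ is glued to $F_u(\rho(p))$ for $u\in S^{j-1}$.

\begin{remarks}
(1). The proof shows that the intersection pairings of $X$ and $Y$, with
coefficients in any field, correspond under the suspension isomorphism between the
cohomology groups of their spines.
\smallskip

\noindent (2). It also applies when $\ell=1$ and $j$ is even
(Remark \ref{ell=1}). This recovers \cite[Theorem A]{KR1}.
\end{remarks}

The other theorems of \cite{KR2} do not assume that $K$ is a spine. Put
$$
D_2^\ell K=S^{\ell-1}_+\smsh_{\ZZ_2}(K\smsh K),\qquad D_2K=D_2^\infty K ,
$$
where $\ZZ_2$ acts antipodally on the sphere and switches the copies of $K$.
We write $\stableto$ for stable maps. Let $\tr\colon D_2^\ell K\stableto K\smsh K$
be the transfer to $S^{\ell-1}_+\smsh K\smsh K$ followed by the projection. A
stable map $q\colon S^d\stableto D_2K$ is a {\it quadratic duality} if
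$\tr\circ q$ is a Spanier--Whitehead duality ($S$-duality). A stable map to
$D_2^\ell K$ with this property is an {\it $\ell$-refined quadratic duality}. We
assume $d\ge2$; duality forces this except in the trivial case of acyclic $K$.

\begin{bigthm}\label{B}
The complex $K$ has a quadratic duality $S^d\stableto D_2K$ if and only if
$\Sigma^jK$ is the spine of a stably parallelizable Poincar\'e space of dimension
$d+2j$ for some multiple $j\ge0$ of $2^{\phi(d-1)}$. In that case every
sufficiently large power of two can serve as $j$.
\end{bigthm}

In \cite[Theorem B]{KR2} the equivalence is stated with no divisibility condition
on $j$. The implication from quadratic dualities to spines stated there is
contained in Theorem \ref{B}. Its converse is false without some condition on $j$;
a counterexample appears in the appendix. We deduce Theorem \ref{B} from
\cite[Theorem C]{KR2}, which we prove in the following form.

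\begin{bigthm}[Klein--Richter]\label{C}
For $\ell\ge2$, the following two conditions on $K$ are equivalent.
\begin{enumerate}
\item $K$ has an $\ell$-refined quadratic duality $S^d\stableto D_2^\ell K$.
\item For some multiple $j\ge0$ of $2^{\phi(\ell-1)}$, the complex $\Sigma^jK$ is
the spine of a Poincar\'e space $Y^{d+2j}$ whose top cell falls off after $\ell$
suspensions.
\end{enumerate}
When they hold, every multiple $j\ge\max(d,\dim K)$ of $2^{\phi(\ell-1)}$ can be
used in {\rm(2)}.
\end{bigthm}

\subsection*{The relationship with earlier work}
The only previous proof of Theorem \ref{A} known to us is that of \cite{KR2}. It
passes from $X$ to $D_2^\ell K$ by a Hopf invariant, applies James periodicity,
and returns by an equivariant Whitehead product. Duality is then checked using the
configuration space model of $\Omega^\ell\Sigma^\ell$ and the transfer and
composition formulas for the stable Hopf invariant. Klein \cite{Klein} has
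recently given short proofs of these formulas. Our proof of Theorem \ref{A} uses
none of these tools. It needs the Hurwitz--Radon matrices and singular homology.
To get (1)$\Rightarrow$(2) in Theorem \ref{C} we add the transfer of a double
cover and the Freudenthal theorem.

Several of the underlying ideas are old. The connection between frames on spheres
and periodicity is due to James \cite{James}, and its expression through Clifford
modules is in \cite{ABS}. Rotation of suspension coordinates is the source of the
Batalin--Vilkovisky operators on iterated loop spaces \cite{Getzler,SW}. The
comparison of $F\smsh F$ with the diagonal goes back to Boardman and Steer
\cite{BS} and to Crabb \cite{Crabb}. In particular, the map $\lambda$ in the proof
of Lemma \ref{cup} is a piece of the geometric Hopf invariant of \cite{Crabb,CR},
although we use only its defining formula. For (2)$\Rightarrow$(1) in Theorem
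\ref{C} we claim no new idea: we follow the plan of \cite{KR2}, using Crabb's
construction and an explicit form of James periodicity.

\begin{out}
Section 2 expresses duality in terms of bilinear forms, and Section 3 defines the
maps $F_u$. In Section 4 we build $Y$ and compute its cup products. Theorem
\ref{A} is deduced in Section 5, and Theorems \ref{B} and \ref{C} in Section 6.
Section 7 is the appendix.

Poincar\'e spaces are meant in the sense of Wall \cite{Wall}. Spaces and maps are
based. Homology and cohomology are reduced, with coefficients in an arbitrary
field $\FF$ unless others are shown. All pairs of finite dimensional spaces below
are compact ANR pairs, so excision and cross products are available. We write
$S^V$ for the one point compactification of a vector space $V$, and $\Delta$ for a
reduced diagonal. Permutations of smash factors are left out of the notation.
\end{out}

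\section{A cup product criterion}

By a {\it form of degree $d$} on $K$ we mean a collection of bilinear pairings
$H^i(K)\times H^{d-i}(K)\to\FF$, one for each integer $i$ and each field $\FF$. It
is {\it perfect} if all of them are nonsingular. As $K$ is connected, the
existence of a perfect form implies
\begin{equation}\label{vanish}
H^i(K)=0=H_i(K)\qquad\text{for } i\ge d .
\end{equation}
A stable map $F\colon Z\stableto K$ and a class $x\in H_d(Z;\ZZ)$ define a form
$$
B_{F,x}(a,b)=\langle F^*a\cup F^*b,\,x\rangle .
$$

\begin{prop}\label{criterion}
{\rm(i)} A stable map $c\colon S^d\stableto K\smsh K$ is an $S$-duality if and
only if the form $\langle a\times b,c_*[S^d]\rangle$ is perfect.

{\rm(ii)} Let $X=K\cup_\beta D^d$ with $\dim K<d$, let $F\colon X\stableto K$ be a
stable retraction, and let $[X]$ generate $H_d(X;\ZZ)\cong\ZZ$. If $X$ is a
Poincar\'e space of dimension $d$, then $B_{F,[X]}$ is perfect. The converse holds
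when $X$ is simply connected.
\end{prop}

\begin{proof}
A map of finitely generated free chain complexes over $\ZZ$ is a homology
isomorphism exactly when it is one over every field. This gives (i), because $c$
is an $S$-duality exactly when slant product with $c_*[S^d]$ is an isomorphism
over $\ZZ$ \cite{Spanier}.

In (ii), the map $F^*\colon H^i(K)\to H^i(X)$ is an isomorphism for $0<i<d$, and
the unit pairs nonsingularly with $H^d(X)$. So $B_{F,[X]}$ is perfect exactly when
$\cap[X]$ is an isomorphism from unreduced integral cohomology to homology. A
Poincar\'e space with $H_d(X;\ZZ)\ne0$ is orientable, and so has this property.
For simply connected $X$ the property is equivalent to Poincar\'e duality.
\end{proof}

\section{Orthogonal multiplication}

From now on $\ell\ge2$, and $j$ is a multiple of $2^{\phi(\ell-1)}$. In particular
$j$ is even. Put $U=\RR^\ell$ and $V=\RR^j$, and write
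$\Sigma^\ell=S^U\smsh-$ and $\Sigma^j=S^V\smsh-$.

The existence half of the Hurwitz--Radon theorem \cite{Eckmann,ABS} says that
there are pairwise anticommuting matrices $J_1,\dots,J_{\ell-1}\in O(j)$ with
$J_i^2=-1$. For $r=(r_0,\dots,r_{\ell-1})\in U$ and $v\in V$, set
$r\cdot v=r_0v+\sum_{i\ge 1} r_iJ_iv$. This product is bilinear, and
\begin{equation}\label{mult}
|r\cdot v|=|r|\,|v|,\qquad e\cdot v=v,
\end{equation}
where $e=(1,0,\dots,0)$. Until Section 6 we take $j>0$, so that $j\ge\ell$. Let
$D$ and $T$ be the unit disk and the unit sphere of $V$.

Let $Z$ be a finite complex and $F\colon S^U\smsh Z\to S^U\smsh K$ a map. A linear
isometric embedding $\iota\colon U\to W$ determines a suspension
$F_\iota\colon S^W\smsh Z\to S^W\smsh K$ of $F$, namely
$$
F_\iota(w+\iota r,\,p)=(w+\iota r',\,k),\qquad
\text{where } w\perp\iota U\text{ and }F(r,p)=(r',k).
$$
For $g\in O(W)$ we have $F_{g\iota}=gF_\iota g^{-1}$. Hence $F_\iota$ depends
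continuously on $\iota$, and it always induces the suspension of $F^*$ on
cohomology.

For $u\in T$, the map $r\mapsto r\cdot u$ is an isometric embedding $U\to V$ which
takes $e$ to $u$. We denote the associated suspension by
$$
F_u\colon S^V\smsh Z\to S^V\smsh K .
$$

\section{Attaching the top cell}

Keep $F$ as above, and set $A=S^V\smsh K$. Let
$\rho\colon S^{d+j}\to S^V\smsh Z$ be a map, and define $x\in H_d(Z;\ZZ)$ by
$\rho_*[S^{d+j}]=[S^V]\times x$. Form the spaces
$$
\hY=A\cup(D_+\smsh S^V\smsh Z),\qquad Y=A\cup(D_+\smsh S^{d+j}),
$$
in which the slice over $u\in T$ is attached to $A$ by $F_u$ and by $F_u\circ\rho$,
respectively. The pair $(D_+,T_+)\smsh S^{d+j}$ has just one relative cell, so
$$
Y=A\cup_\gamma D^{d+2j}
$$
for some map $\gamma$. Let $G\colon D_+\smsh S^V\smsh Z\to\hY$ be the canonical
map, and let $g\colon Y\to\hY$ be given by $1\smsh\rho$ and the identity of $A$.

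\begin{prop}\label{main}
Suppose that $B_{F,x}$ is perfect and $\dim K<d+j$. Then $Y$ is a Poincar\'e space
of dimension $d+2j$ with spine $\Sigma^jK$, and $\Sigma^\ell\gamma$ is null
homotopic.
\end{prop}

The proof rests on two lemmas.

\begin{lem}\label{retract}
There is a retraction $R\colon S^U\smsh\hY\to S^U\smsh A$.
\end{lem}

\begin{proof}
For $u\in D$ define $\iota(u)\colon U\to U\oplus V$ by
$$
r\mapsto\bigl(\sqrt{1-|u|^2}\;r,\ r\cdot u\bigr).
$$
This is an isometric embedding by \eqref{mult}. On the slice
$S^U\smsh S^V\smsh Z$ over $u$, let $R$ be $F_{\iota(u)}$. For $u\in T$ this is
$1\smsh F_u$, so it fits together with the identity of $S^U\smsh A$.
\end{proof}

Let $\sigma$ denote the $j$-fold suspension isomorphism in cohomology, and let
$[D]\in H_j(D,T)$ be the orientation class.

\begin{lem}\label{cup}
Assume \eqref{vanish}. Let $y\in H_{d+2j}(\hY)$ have image
$G_*([D]\times[S^V]\times x)$ in $H_{d+2j}(\hY,A)$. Let $a\in H^i(K)$ and
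$b\in H^{d-i}(K)$, and let $\hat a,\hat b\in H^*(\hY)$ restrict to
$\sigma a,\sigma b$ on $A$. Then
$$
\langle\hat a\cup\hat b,\,y\rangle=B_{F,x}(a,b).
$$
\end{lem}

\begin{proof}
For $z\in V$ put $\bar z=z/\max(1,|z|)\in D$. For $0\le s\le1$ define
$\Psi_s\colon S^V\smsh S^V\smsh Z\to\hY\smsh\hY$ by
$$
\Psi_s(z,v,p)=G(s\bar z,\,v,\,p)\smsh G(s\bar z,\,v+z-s\bar z,\,p).
$$
Since $\bar z$ is bounded, $(v,v+z-s\bar z)$ tends to infinity with $(z,v)$,
uniformly in $s$. So $\Psi_s$ is a based homotopy, and the class
$$
c=(\Psi_s)_*([S^V]\times[S^V]\times x)
$$
does not depend on $s$. We compute it at both ends.
\smallskip

\noindent{\it The end $s=0$.}
Here $\Psi_0(z,v,p)=G_0(v,p)\smsh G_0(v+z,p)$, where $G_0=G(0,-,-)$. Moving along
a radius of $D$ deforms $G_0$ to a map $F_u$ into $A$. Thus
$G_0^*\hat a=\sigma F^*a$ and $G_0^*\hat b=\sigma F^*b$. As $j$ is even, the linear
map $(z,v)\mapsto(v,v+z)$ has degree one, and moving $S^V$ past other factors
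produces no signs. Therefore
$$
\langle\hat a\times\hat b,\,c\rangle=\langle F^*a\cup F^*b,\,x\rangle .
$$
It remains to prove that $c=\Delta_*y$.
\smallskip

\noindent{\it The end $s=1$.}
For $z\in D$ we have $\Psi_1=\Delta\circ G$. For $z=(1+t)u$, with $u\in T$ and
$t\ge0$, the map $\Psi_1$ is
$$
\Theta(u,t,v,p)=F_u(v,p)\smsh F_u(v+tu,p)\ \in A\smsh A .
$$
This lies in the diagonal $\Delta A$ when $t=0$. Let $I=[0,\infty]$, based at
$\infty$, and let $[I]$ generate $H_1(I,\partial I)$. Cutting the first sphere
$S^V$ along $T$ gives the equation
$$
c=\Delta_*y\ \pm\ \Theta_*([T]\times[I]\times[S^V]\times x)
$$
in $H_{d+2j}(\hY\smsh\hY,\Delta A)$. The absolute group
$H_{d+2j}(\hY\smsh\hY)$ injects into this one, because
$H_{d+2j}(\Delta A)\cong H_{d+j}(K)=0$. So it suffices to show that the last term
is zero in $H_{d+2j}(A\smsh A,\Delta A)$.
\smallskip

\noindent{\it The last term.}
The displacement $tu=(te)\cdot u$ lies in the subspace $U\cdot u$ along which
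$F_u$ acts, and this lets us factor $\Theta$. Let $E$ be the Thom space of the
vector bundle over $T$ with fiber $(U\cdot u)^\perp$ at $u$. Writing
$v=w+r\cdot u$ identifies $T_+\smsh S^V$ with $E\smsh S^U$. Under this
identification $[T]\times[S^V]=\epsilon\times[S^U]$ for some
$\epsilon\in H_{2j-1-\ell}(E)$. Put $N=S^U\smsh K$, and define
\begin{align*}
\lambda&\colon I\smsh S^U\smsh Z\to N\smsh N, &
(t,r,p)&\mapsto F(r,p)\smsh F(r+te,p),\\
m&\colon E\smsh S^U\smsh S^U\to S^V\smsh S^V, &
(u,w,r,r')&\mapsto(w+r\cdot u,\ w+r'\cdot u).
\end{align*}
By the definition of $F_u$,
$$
\Theta=(m\smsh1_{K\smsh K})\circ(1_E\smsh\lambda).
$$
This is a factorization of maps of pairs: $\lambda$ takes values in $\Delta N$ for
$t\in\partial I$, and $m\smsh1$ carries $E\smsh\Delta N$ into $\Delta A$.

Since $H_{d+\ell}(\Delta N)\cong H_d(K)=0$, the class
$$
\lambda_*([I]\times[S^U]\times x)\in H_{d+\ell+1}(N\smsh N,\Delta N)
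$$
comes from an absolute class. The latter has the form
$[S^U]\times[S^U]\times\eta$ with $\eta\in H_*(K\smsh K)$. Up to sign, the last
term is therefore the image of
$$
m_*(\epsilon\times[S^U]\times[S^U])\times\eta .
$$
The first factor lies in $H_{2j+\ell-1}(S^{2j})$, which is zero because
$\ell\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
The map $R'=R\circ\Sigma^\ell g$ retracts $\Sigma^\ell Y$ onto $\Sigma^\ell A$, so
$\Sigma^\ell\gamma$ is null homotopic. Orient the top cell of $Y$ by
$[D]\times[S^{d+j}]$. As $B_{F,x}$ is perfect, \eqref{vanish} holds. Lemma
\ref{cup}, applied to $y=g_*[Y]$, $\hat a=R^*\sigma a$ and $\hat b=R^*\sigma b$,
gives
$$
B_{R',[Y]}(\sigma a,\sigma b)=B_{F,x}(a,b).
$$
Thus $B_{R',[Y]}$ is perfect. Since $Y$ is simply connected and $\dim A<d+2j$,
Proposition \ref{criterion} completes the proof.
\end{proof}

\begin{rem}\label{ell=1}
Let $\ell=1$, let $j>0$ be even, and let $r\cdot v$ be scalar multiplication. Only
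the last sentence in the proof of Lemma \ref{cup} has to be changed. In the
coordinates $v=w+ru$ and $t=r'-r$, the map $m$ is $(u,v,t)\mapsto(v,v+tu)$. It is
invariant under the involution $(u,v,t)\mapsto(-u,v,-t)$ of
$T\times V\times\RR$, which reverses orientation. Hence $m$ has degree zero.
\end{rem}

\section{Proof of Theorem \ref{A}}

Let $X=K\cup_\beta D^d$. A null homotopy of $\Sigma^\ell\beta$ gives an equivalence
$\Sigma^\ell X\simeq\Sigma^\ell K\vee S^{d+\ell}$ relative to $\Sigma^\ell K$. Let
$F\colon\Sigma^\ell X\to\Sigma^\ell K$ be the projection to the first summand. Let
$\rho\colon S^{d+j}\to\Sigma^jX$ be the inclusion of the second, suspended
$j-\ell$ times. Then $x$ is a fundamental class of $X$, so $B_{F,x}$ is perfect by
Proposition \ref{criterion}. Now apply Proposition \ref{main} with $Z=X$. \qed

\section{Proof of Theorems \ref{B} and \ref{C}}

\begin{proof}[Proof of {\rm(1)$\Rightarrow$(2)} in Theorem \ref{C}]
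Let $q\colon S^d\stableto D_2^\ell K$ be an $\ell$-refined quadratic duality, and
let $j\ge\max(d,\dim K)$ be a multiple of $2^{\phi(\ell-1)}$. We produce $Z$, $F$
and $\rho$ for Proposition \ref{main}. Let $S(U)$ be the unit sphere of $U$, and
put
$$
\tilde Z=S(U)_+\smsh(K\times K),\qquad Z=\tilde Z/\ZZ_2 ,
$$
where the involution is $\tau(\omega,k,k')=(-\omega,k',k)$. The transfer of the
orbit map $\pi\colon\tilde Z\to Z$ is represented by the Pontryagin--Thom map
$t\colon S^U\smsh Z\to S^U\smsh\tilde Z$, given by
$$
t(r,[\omega,k,k'])=\Bigl(\frac{r-\omega}{1-|r-\omega|},\ \omega,k,k'\Bigr)
\qquad\text{if } |r-\omega|<1 .
$$
At most one of the two representatives of an orbit satisfies this inequality. If
neither does, the value is the basepoint. Let $p_1,p_2\colon\tilde Z\to K$ be the
projections, and set $F=\Sigma^\ell p_1\circ t$.

The points $[\omega,k,*]$ form a subcomplex $Z_0\cong S(U)_+\smsh K$ of $Z$, with
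quotient map $\kappa\colon Z\to Z/Z_0=D_2^\ell K$. The composite of $t$ with
$(\omega,k,k')\mapsto(\omega,k)$ is a map $S^U\smsh Z\to S^U\smsh Z_0$ whose
restriction to $S^U\smsh Z_0$ is homotopic to the identity: slide the center of the
ball from $\omega$ to $0$ and then expand the ball. Hence $\kappa$ has a stable
section, and $q=\kappa\circ\rho$ for some $\rho\colon S^d\stableto Z$. Since $Z$ is
connected and $j\ge d$, the Freudenthal theorem represents $\rho$ by a map
$S^{d+j}\to\Sigma^jZ$. The associated class $x$ satisfies $\kappa_*x=q_*[S^d]$.

The cohomology transfer of a double cover satisfies
$t^*\xi\cup\zeta=t^*(\xi\cup\pi^*\zeta)$ and $\pi^*t^*=1+\tau^*$
(see \cite[Chapter 4]{Adams-loop}). For $a\in H^i(K)$ and $b\in H^{d-i}(K)$ we get
$$
F^*a\cup F^*b=t^*\bigl(p_1^*a\cup(p_1^*b+p_2^*b)\bigr)
=F^*(a\cup b)+\kappa^*\tr^*(a\times b).
$$
As $\tr\circ q$ is an $S$-duality, \eqref{vanish} holds and $a\cup b=0$. Thus
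$$
B_{F,x}(a,b)=\langle a\times b,\,(\tr\circ q)_*[S^d]\rangle ,
$$
which is perfect by Proposition \ref{criterion}. Proposition \ref{main} now gives
(2), together with the last assertion of the theorem.
\end{proof}

For the converse we use the groups $\{-,-\}^{\ZZ_2}$ of equivariant maps,
stabilized with respect to all representations. We need the Adams isomorphism
\cite[\S5]{Adams-pre}: if $P$ is a finite $\ZZ_2$-complex which is free away from
its basepoint, then composition with the equivariant transfer is an isomorphism
$\{S^d,P/\ZZ_2\}\cong\{S^d,P\}^{\ZZ_2}$. On forgetting the action, the equivariant
transfer becomes the ordinary one.

\begin{proof}[Proof of {\rm(2)$\Rightarrow$(1)} in Theorem \ref{C}]
Let $Y$ be as in (2), with spine $A=S^V\smsh K$; we now allow $V=0$. Choose a
retraction $F\colon S^U\smsh Y\to S^U\smsh A$ and a stable degree one map
$\rho\colon S^{d+2j}\stableto Y$ with $F\circ\rho=0$.

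Let $W$ be $U$ with the sign action. Identify $U\oplus U$, with the switching
action, with $U\oplus W$ by $(r,r')\mapsto\frac12(r+r',r-r')$. Following
\cite{Crabb}, form
$$
\delta=(F\smsh F)\circ\Delta_Y-\Delta_A\circ F\ \in\{Y,A\smsh A\}^{\ZZ_2}.
$$
Both terms are represented by maps
$S^{U\oplus W}\smsh Y\to S^{U\oplus W}\smsh A\smsh A$, and on $S^U\smsh Y$ both
restrict to $(r,p)\mapsto F(r,p)\smsh F(r,p)$. So $\delta$ maps to zero in
$\{Y,S^W\smsh A\smsh A\}^{\ZZ_2}$. By the cofiber sequence
$$
S(W)_+\xrightarrow{\ \pr\ }S^0\longrightarrow S^W ,
$$
it lifts to some $h\in\{Y,S(W)_+\smsh A\smsh A\}^{\ZZ_2}$. Forgetting the action,
we have $\pr\circ h\circ\rho=(F\smsh F)\circ\Delta_Y\circ\rho$. This is an
$S$-duality by the two parts of Proposition \ref{criterion}.

James periodicity is the homeomorphism
\begin{gather*}
\theta\colon S(W)_+\smsh A\smsh A\to S^V\smsh S^V\smsh S(W)_+\smsh K\smsh K,\\
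(\omega,(v,k),(v',k'))\mapsto(v+v',\ \omega\cdot(v-v'),\ \omega,k,k').
\end{gather*}
It is equivariant when $\ZZ_2$ acts trivially on $S^V\smsh S^V$ in the target. As
$S(W)$ is connected, the linear isomorphisms
$(v,v')\mapsto(v+v',\omega\cdot(v-v'))$ all have the same degree $\pm1$. So the map
$S(W)_+\smsh S^V\smsh S^V\to S^V\smsh S^V$ which they define induces $\pm\pr_*$ on
homology. By the K\"unneth theorem, $(\pr\circ\theta)_*=\pm\pr_*$ as well.

It follows from Proposition \ref{criterion}(i) that the $2j$-fold desuspension of
$\theta\circ h\circ\rho$ is an element of
$\{S^d,S(W)_+\smsh K\smsh K\}^{\ZZ_2}$ whose projection to $K\smsh K$ is an
$S$-duality. Its preimage under the Adams isomorphism is an $\ell$-refined
quadratic duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
This is the case $\ell=d$ of Theorem \ref{C}. Indeed, the inclusion
$D_2^dK\to D_2K$ is $d$-connected, so every quadratic duality lifts to a
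$d$-refined one. On the other side, let $\beta\colon S^{d+2j-1}\to\Sigma^jK$ be
stably null homotopic. The space $\Sigma^{d+j}K$ is $(d+j)$-connected, so
$\Sigma^d\beta\in\pi_{2d+2j-1}(\Sigma^{d+j}K)$ lies in the stable range and is
already zero.
\end{proof}

\section{Appendix: the condition on $j$ in Theorem \ref{B}}

\begin{prop}
Let $K=S^2\cup_3D^3$. Then $\Sigma K$ is the spine of a stably parallelizable closed
$7$-manifold, but $K$ has no quadratic duality.
\end{prop}

\begin{proof}
Plumb together two copies of the tangent disk bundle of $S^4$. The result is a
parallelizable $8$-manifold with intersection matrix
$\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Its boundary is stably
parallelizable and simply connected, and its only nonzero reduced integral homology
groups are $H_3=\ZZ/3$ and $H_7=\ZZ$. A minimal cell structure exhibits
$S^3\cup_3D^4=\Sigma K$ as its spine.

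Now take $\FF=\ZZ/3$, and let $\partial$ be the Bockstein. Then $H^*(K)$ has basis
$a\in H^2$ and $b=\partial a\in H^3$, so a quadratic duality $q$ would have $d=5$.
The class $c=(\tr\circ q)_*[S^5]$ is fixed by the switch map of $K\smsh K$, whence
$\langle b\times a,c\rangle=\langle a\times b,c\rangle$. Since $c$ is an integral
class,
$$
0=\langle\partial(a\times a),c\rangle=\langle b\times a+a\times b,\,c\rangle
=2\langle a\times b,c\rangle .
$$
So the form defined by $c$ vanishes over $\ZZ/3$, contrary to Proposition
\ref{criterion}(i).
\end{proof}

\end{document}
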